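# Arnold diffusion in the full three-body problem by bouncing an asteroid on a moon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capiński and Gidea proved with computer assistance that the planar Neptune–Triton–asteroid problem has orbits which transfer a fixed amount of rescaled energy between the binary and the asteroid, however light the asteroid is. We prove this by hand, using elementary estimates and the intermediate value theorem. The range of the small parameter grows from $10^{-10}$ to $10^{-4}$, and the transferred energy from $10^{-11}$ to $10^{-3}$.

## 1. Results

Identify the plane with $\mathbb C$. Write $a\cdot b=\operatorname{Re}\bar ab$, $a\times b=\operatorname{Im}\bar ab$ and $\hat a=a/|a|$. The notation $a=b\pm\delta$ means $|a-b|\le\delta$.

A planet, a moon and an asteroid are point masses $1-\mu$, $\mu$ and $m=\nu\varepsilon^2$, where $\nu=\mu(1-\mu)$. Put $\kappa=1+m$. In a non-rotating frame, let $u$ be the position of the moon relative to the planet, and $q$ that of the asteroid relative to their centre of mass. The positions of the asteroid relative to the moon and the planet are $x=q-(1-\mu)u$ and $y=q+\mu u$. Put
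$$r=|q|,\qquad d=|x|,\qquad c=u\times\dot u,\qquad G=q\times\dot q,\qquad U=\frac\mu d+\frac{1-\mu}{|y|}.$$
Fix the total angular momentum by $c+\varepsilon^2G/\kappa=1$, and define
$$\bar K=\frac1{\varepsilon^2}\Big(\frac{|\dot u|^2}2-\frac1{|u|}-c+\frac32\Big),\qquad \bar H=\frac1\kappa\Big(\frac{|\dot q|^2}2-G\Big)-U.$$
The sum $\bar K+\bar H$ is conserved. These are exactly the functions $\bar K_\varepsilon$ and $\bar H_\varepsilon$ of [1], whose coordinates are given by
$$|u|=1+\varepsilon\bar r_1,\quad \tfrac{d}{dt}|u|=\varepsilon\bar R_1,\quad r=\bar r_2,\quad \dot r=\kappa\bar R_2,\quad \arg(-q/u)=\bar\phi_2,\quad G=\kappa\bar\Phi_2.$$

### What was known

The main theorem of Capiński and Gidea [1] is the following.

> For $\mu=0.0002089$ and every $\varepsilon\in(0,10^{-10}]$, there are a solution and a time $T$ with $|\bar H(T)-\bar H(0)|>10^{-11}$.

Their proof applies the shadowing theorem of [2] to $9\cdot10^4$ chains of windows, which are validated in interval arithmetic in 26 days of processor time. I know of no other proof.

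Related analytic results do not give this statement. Near-collision orbits, Poincaré's "second species", have been constructed for sufficiently small $\mu$ in the circular restricted problem [3, 6], in the full problem [5], and in the elliptic restricted problem, where Bolotin [4] used them to change the Jacobi constant. Guardia and Paradela [7] prove topological instability of the full problem at large angular momentum.

### What is new

**Theorem 1.** *Let $0<\mu\le2.1\cdot10^{-4}$ and $0<\varepsilon\le10^{-4}$. There is a solution on an interval $[0,T]$, whose binary is exactly circular at time $0$, such that*
$$\bar K(T)-\bar K(0)=\bar H(0)-\bar H(T)=10^{-3}.$$
*Throughout $[0,T]$ the binary has eccentricity at most $\varepsilon/20$, we have $-0.036\le\bar H\le-0.034$, and*
$$d\ge\mu/100,\qquad r\ge0.9,\qquad|\dot q|\le20,\qquad|G|\le20.\tag{1}$$

This contains the theorem of [1]. For Neptune and Triton it covers all asteroid masses up to $2\cdot10^{14}$ kg, compared with $10^6$ kg.

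The bounds (1) do not depend on $\varepsilon$. They exclude the degenerate ways of changing $\bar H$, namely running into a collision or using speeds that grow as $\varepsilon\to0$. Along our orbits $d\bar K/dt=O(\varepsilon)$, so the transfer is a slow drift. The orbits are different from those of [1] and pass much closer to the moon, inside Triton's physical radius.

Sections 2–5 contain the whole proof. Separately from its theorem, [1] notes that its bounded orbits achieve a transfer $\Delta$ within $25\cdot10^3\Delta/\varepsilon$ years. Section 6, which is not needed for Theorem 1, gives a counterpart.

**Theorem 2.** *Let $\mu=0.0002089$. There is $\varepsilon_1>0$ such that for $\varepsilon\le\varepsilon_1$ the solution in Theorem 1 can be chosen with $r\le2\cdot10^5$ and $T\le7100/\varepsilon$.*

With $\Delta=10^{-3}$ this is less than $19\cdot10^3\Delta/\varepsilon$ years. Unlike the constants of Theorem 1, $\varepsilon_1$ is not computed.

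### The idea

Throw the asteroid almost radially outwards, so that it falls back just as the moon comes round again. It swings under the moon and is thrown out once more. Each such bounce kicks the moon towards the planet. If the bounces all occur on the same side of the planet, the kicks add up and the binary becomes eccentric.

We steer the place of the bounce with two kinds of flight: a long flight moves it forwards, and a short one moves it backwards. Using two routes with opposite phase shifts is an idea of [1]. We also use the observation, going back to Sitnikov and Alekseev (see [8]), that return times blow up near an escaping orbit. It lets us restart from an arbitrarily small interval of orbits, so we need no transversality or cone condition.

## 2. Setup

Let $g(a)=a/|a|^3$, so that $\|Dg(a)\|=2|a|^{-3}$. Put $M=\mu+m$ and
$$f=\nu\,(g(x)-g(y)),\qquad F=(1-\mu)(g(u)-g(u+x)).$$
Newton's equations give
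$$\ddot u=-g(u)+\varepsilon^2f,\qquad \ddot q=-\kappa g(y)-\frac{\kappa}{1-\mu}f,\qquad \ddot x=-Mg(x)+F.\tag{2}$$
Let $\mathbf e=-ic\dot u-\hat u$ be the eccentricity vector of the binary. Then
$$\dot G=-\kappa\,u\times f,\qquad \dot{\mathbf e}=\varepsilon^2\mathcal Af,\quad\text{where }\ \mathcal Aw=-i\big(cw+(u\times w)\dot u\big).\tag{3}$$
The usual Kepler identities read
$$|u|=\frac{c^2}{1+\mathbf e\cdot\hat u},\qquad \dot u=\frac{i(\hat u+\mathbf e)}c,\qquad|\mathbf e|^2=2c^2\varepsilon^2\bar K+(1+2c)(1-c)^2.\tag{4}$$
The definition of $\bar H$ says that
$$|\dot q|^2=\dot r^2+G^2/r^2=2(\kappa\bar H+\kappa U+G).\tag{5}$$
Write $\theta=\arg u$ and $\psi=\arg q$. We call $\psi$ the *phase*.

We use just one family of solutions, with parameter $s\in[-0.25,0.06]$. At time $0$ set
$$G=s,\qquad c=1-\varepsilon^2s/\kappa,\qquad u=c^2,\qquad\dot u=i/c,\qquad x=0.04,$$
and choose $\dot r>0$ by (5) so that $\bar H=-0.035$. Then $\mathbf e(0)=0$, $\psi(0)=0$ and $\bar K(0)\le0$.

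Call an initial arc of one of these solutions *regular* if it satisfies (1). On a regular arc $|c-1|\le20\varepsilon^2$, so (4) gives $\bar K\ge-10^{-5}$. As long as also $|\bar H+0.035|\le10^{-3}$, we have $\bar K\le10^{-3}$, and (4) gives
$$\begin{gathered}-0.036\le\bar H\le-0.034,\qquad|\mathbf e|\le\varepsilon/20,\qquad|\dot\theta-1|\le\varepsilon,\\ |c-1|,\ |u-\hat u|,\ |\dot u-i\hat u|\le\varepsilon/10\le10^{-5}.\end{gathered}\tag{6}$$

Suppose that $|\bar H+0.035|$ reaches $10^{-3}$ on some regular arc. Since $\bar K$ cannot have decreased by $10^{-3}$, the first such time is a $T$ as in Theorem 1. We may therefore argue by contradiction.

**Standing assumption.** *The bounds (6) hold on every regular arc.*

We shall construct regular arcs on which $\operatorname{Im}\mathbf e$ is arbitrarily large. We never follow a solution beyond a time at which $d=\mu/100$. The estimates below give the other inequalities in (1) strictly. Hence every arc we follow remains regular.

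## 3. Flights

A *take-off* is a state with
$$d=0.04,\qquad r>1.02,\qquad\dot r>0,\qquad-0.25\le G\le0.06.$$
The ensuing *flight* lasts until $r=1.02$, which we call the *landing*. Let $\ell\in(0,\infty]$ be its duration and $\Delta\psi$ its change of phase. A flight is *short* if $19\le\ell\le27$, and *long* if $5\cdot10^4\le\ell<\infty$.

**Lemma 1.**

(a) *During a flight, $|\dot q|\le1.46$, $-0.3\le G\le0.1$ and $\int|f|\,dt\le0.036$. At take-off and landing, $|\dot r|\ge1.06$. In particular, $\ell\in(0,\infty]$ depends continuously on the take-off.*

(b) *If $G=-0.25$ at take-off, then $\ell<19$. If $G=0.06$ at take-off, then $\ell=\infty$.*

(c) *Short flights have $\Delta\psi\in[-0.98,-0.24]$. Long flights have $\Delta\psi\in[0.03,0.18]$.*

*Proof.* A take-off has $r\le1.041$. For $r\ge1.02$ we have $d\ge0.999(r-1)$ and $y=q\pm1.001\mu$. Put $P=\ddot q+g(q)$. Then (2) and (3) give
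$$0.999\le\kappa rU\le1.012,\qquad|f|,\ |\dot G|,\ |P|\le\beta(r):=1.01\mu\Big(\frac1{(r-1)^2}+\frac3{r^2}\Big).$$

(a) As long as $-0.3\le G\le0.1$, equation (5) gives
$$|\dot q|\le1.46,\qquad|\dot r|\ge1.06\ \text{ if }r\le1.05,\qquad|\dot r|\ge0.75\ \text{ if }r\le1.5.$$
The radial equation is
$$-r^2\ddot r=1-G^2/r-r^2P\cdot\hat q.\tag{7}$$
Since $r^2\beta\le0.56$, we get $\ddot r\le-0.3r^{-2}$. So the flight consists of an ascent and at most one descent.

For $r\ge1.5$ we have $r^2\beta\le0.0026$, and hence
$$0.93\le-r^2\ddot r\le1.01,\qquad\beta\le0.0028\,|\ddot r|.\tag{8}$$
On the ascent, and likewise on the descent, it follows that
$$\int\beta\,dt\le\frac1{0.75}\int_{1.02}^{1.5}\beta\,dr+0.0028\cdot1.46<0.0139+0.0041=0.018.\tag{9}$$
Thus $G$ stays in $[-0.286,0.096]$, and these estimates hold for the whole flight.

(b) Suppose that $r$ attains a maximum $R$, necessarily above $1.5$. At that moment (5) gives
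$$0.034-1.012/R\le G\le0.037-0.96/R.\tag{10}$$
By (9), $G$ stays within $0.018$ of this value throughout the flight. Comparing with the take-off gives $R\ge3$. It also shows that a take-off with $G=0.06$ never reaches a maximum, so it has $\ell=\infty$.

For $r\ge1.5$, integrating (8) gives $1.86\le\dot r^2/(r^{-1}-R^{-1})\le2.02$. We have
$$\int_0^R(r^{-1}-R^{-1})^{-1/2}dr=\frac\pi2R^{3/2},$$
and the part with $r\le1.5$ contributes at most $\int_0^{1.5}\sqrt{2r}\,dr<1.74$. The flight spends a time between $0.6$ and $1.3$ in $r\le1.5$. Therefore
$$2.2R^{3/2}-2\le\ell\le2.31R^{3/2}+1.3.\tag{11}$$

If $G=-0.25$ at take-off, then $G\le-0.232$ on the ascent, and (5) forces $r\le3.81$. So this flight lands, and $\ell<19$ by (11).

(c) Divide (7) by $r^2$ and integrate over the flight. Using (9), we obtain
$$2.08\le2(1.06-0.018)\le\int\frac{dt}{r^2}\le\frac{2(1.46+0.018)}{0.91}\le3.25.\tag{12}$$
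By (9)–(11), a short flight has $R\le5.6$ and $-0.3\le G\le-0.116$. A long flight has $R\ge750$ and $0.0146\le G\le0.055$. Now use $\Delta\psi=\int Gr^{-2}dt$. ∎

## 4. Bounces

A *family* of take-offs or landings is a compact interval of parameters $s$, together with a continuous choice of a time at which each solution takes off or lands. A *fan* is a family of take-offs on which $G$ takes every value in $[-0.25,0.06]$. The initial conditions form a fan.

We use the intermediate value theorem in this form: if the range of a continuous function on an interval contains $[a,b]$, then some compact subinterval is mapped onto $[a,b]$.

**Lemma 2.** *Suppose that the continuous angle $\phi=\psi-\theta$ varies by at least $7$ over a family of landings. Then the solutions of some subinterval remain in $\mu/100\le d\le0.04$ until they take off again, and these take-offs form a fan.*

We call the arcs constructed in this lemma *bounces*.

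*Proof.* **Step 1: motion near the moon.** Let $\mu/100\le d\le0.04$. Then $r=1\pm0.041$ and $|F|\le2.3d$. Put $v=|\dot q-iq|$. By (5) and (6),
$$v^2=r^2+2\kappa(\bar H+U)=W+2\kappa\mu/d,\qquad 2.9\le W\le2.95.\tag{13}$$
Since $\dot q-iq=\dot x-ix+(1-\mu)(\dot u-iu)$, we have $|\dot x|=v\pm0.041$. Hence
$$2.75+1.9\mu/d\le|\dot x|^2\le15^2,\qquad\text{and}\qquad1.65\le|\dot x|\le1.8\ \text{ if }d\ge0.0199.\tag{14}$$
In particular $|\dot q|$ and $|G|$ are less than $20$. Moreover,
$$\frac{d}{dt}(x\cdot\dot x)=|\dot x|^2-M/d+x\cdot F\ge1.6^2.\tag{15}$$
So an inward or outward passage in this region lasts at most $0.04/1.6=0.025$.

The angular momentum about the moon, $L=x\times\dot x$, satisfies $|\dot L|\le2.3d^2$. If $L_0$ is its value at the inner end of a passage, then along that passage
$$|L-L_0|\le0.025\cdot2.3\,d^2\le0.06\,d^2<10^{-4}.\tag{16}$$

**Step 2: aiming.** Restrict to a subinterval on which $\phi$ runs over $[0,0.03]$ modulo $2\pi$. In axes with $\hat q=1$, the landing state satisfies
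$$0.0199\le\operatorname{Re}x\le0.0207,\qquad\operatorname{Im}x=\phi\pm10^{-4},\qquad\dot x=-A-iB.$$
Here $A\in[1.05,1.5]$ and $B\in[0.9,1.3]$, by Lemma 1(a) and the formula $\dot x=\dot r+iG/r-(1-\mu)\dot u$. Thus $d<0.04$ and $\dot d<0$. Also, $L=A\operatorname{Im}x-B\operatorname{Re}x$ is below $-0.01$ when $\phi=0$, and above $0.004$ when $\phi=0.03$.

Follow each solution to the first time $t_0$ at which $\dot d=0$ or $d=\mu/100$. By (15), immediately after $t_0$ either $\dot d>0$ or $d<\mu/100$. So $t_0$ and $L_0=L(t_0)$ are continuous in $s$.

By (16) we may restrict to a subinterval on which $L_0$ runs over $[M/4,M]$. At $d=\mu/100$ we would have $|L|\le0.15\mu<M/4$. Hence $t_0$ is now a closest approach. After it, $d$ increases and reaches $0.04$ transversally. Call that moment the *exit*.

At both landing and exit, (14) and (16) give $|L|/d\le0.016$ and $1.6\le|\dot d|\le1.8$. Put $\alpha=\arg(x/u)$. At landing,
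$$\alpha=\phi+\arctan(B/A)\pm0.01\in[0.53,0.94].$$

**Step 3: deflection.** Let $k=M/L_0$, which runs over $[1,4]$. Hamilton's hodograph vector $Z=i\dot x+k\hat x$ satisfies
$$Z=\hat x\,(k-L/d+i\dot d),\qquad\dot Z=iF+ik(L-L_0)\hat x/d^2.$$
By (16), $|\dot Z|\le0.34$. So $Z$ changes by at most $0.017$ between landing and exit, and $|Z|\ge1.6$ at both. Meanwhile $\theta$ increases by some $\Delta\theta\in[0,0.051]$. Comparing the arguments of $Z$ gives a continuous determination
$$\alpha_{\rm exit}=\alpha_{\rm landing}-\Delta\theta-\sum_{\rm landing,\ exit}\arctan\frac{|\dot d|}{k-L/d}\pm0.02.$$
For $k=4$ each arctangent is at most $0.43$, so $\alpha_{\rm exit}>-0.45$. For $k=1$ each is at least $1$, so $\alpha_{\rm exit}<-1$. Restrict to a subinterval on which $\alpha_{\rm exit}$ runs over $[-1,-0.45]$.

**Step 4: the new fan.** At exit, in axes with $\hat u=1$,
$$q=1+0.04e^{i\alpha}\pm0.0003,\qquad\dot q=i+\dot d\,e^{i\alpha}\pm0.01.$$
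Hence $r\ge1.021$, $q\cdot\dot q>0$ and $G=1+\dot d\sin\alpha\pm0.06$. So $G<-0.25$ when $\alpha=-1$, and $G>0.06$ when $\alpha=-0.45$. One more restriction gives a fan. ∎

**Lemma 3.** *During a bounce, $\psi$ varies by at most $0.02$. If a bounce ends with $|\psi|\le0.72$, then it and the preceding flight together increase $\operatorname{Im}\mathbf e$ by at least $\varepsilon^2/2$.*

*Proof.* By (15), $d^2\ge(\mu/100)^2+1.6^2(t-t_0)^2$. Over the bounce, therefore,
$$\int\frac\mu d\,dt\le1.25\mu\operatorname{arsinh}\frac4\mu\le0.003,\qquad\int\frac\mu{d^2}\,dt\le\frac{100\pi}{1.6}\le200.\tag{17}$$
We also have $|f|,|\dot G|\le1.01\mu/d^2$ and $|t-t_0|\le d/1.6$. On each half of the bounce, compare $G$ with its value at the outer end, where $|G|\le0.3$. This gives
$$\int|G|\,dt\le0.3\cdot0.05+\int|t-t_0|\,|\dot G|\,dt\le0.017.$$
Since $\dot\psi=G/r^2$ and $r^2\ge0.9$, the first claim follows.

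Put $n=\hat u(t_0)$. As $d(t_0)\le M/1.6$, the directions $\hat q$ and $n$ differ by at most $0.021$ during the bounce. In particular $|\arg n|\le0.75$. At both ends, $\dot q=\hat q(\dot r+iG/r)$ obeys Lemma 1(a). So the change of velocity is
$$\Delta\dot q=n(a+ib)\pm0.062,\qquad a\ge2.12,\quad|b|\le0.4.$$
Integrate the equation for $\ddot q$ in (2). Since $\int|g(y)|\,dt\le0.055$, we get
$$\int f\,dt=-n(a+ib)\pm0.12.$$

Let $\mathcal A_0$ be the value of $\mathcal A$ at $c=1$, $u=n$, $\dot u=in$. It has norm $2$ and maps $n(a+ib)$ to $n(2b-ia)$. By (6),
$$\|\mathcal A-\mathcal A_0\|\le2|\hat u-n|+10^{-4}\le1.3d+10^{-4}.$$
So (17) gives $\int|(\mathcal A-\mathcal A_0)f|\,dt\le0.03$. By (3), the change of $\mathbf e$ in the bounce satisfies
$$\varepsilon^{-2}\Delta\mathbf e=n(ia-2b)\pm0.3.$$
The imaginary part of the right side is at least $2.12\cos0.75-0.8\sin0.75-0.3>0.69$. By Lemma 1(a), the preceding flight changes $\mathbf e$ by at most $2.01\cdot0.036\,\varepsilon^2<0.08\,\varepsilon^2$. ∎

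## 5. Proof of Theorem 1

Two moves lead from any fan to a new fan, each by one flight and one bounce. Note that $\phi=\psi-\theta$ varies by at most $0.1$ over a fan, because $d=0.04$ there.

**Backward move.** By Lemma 1(a) and (b), there is a subinterval on which $\ell$ runs over $[19,27]$. By Lemma 1(c) and (6), the value of $\phi$ at landing varies over it by at least $7.99-0.74-0.1>7$. Lemma 2 gives a new fan. By Lemmas 1(c) and 3, the phase of each of its solutions has changed by an amount in $[-1,-0.22]$.

**Forward move.** Move $s$ from a take-off with $G=-0.25$ towards one with $G=0.06$. Let $s_*$ be the first parameter with $\ell=\infty$, and let $\psi_*$ be its take-off phase. As $s$ approaches $s_*$, the duration $\ell$ is finite and tends to infinity. So the value of $\phi$ at landing tends to $-\infty$.

Choose a compact subinterval near $s_*$ on which the flights are long, the take-off phases are $\psi_*\pm0.01$, and $\phi$ at landing varies by at least $7$. Lemma 2 gives a new fan. By Lemmas 1(c) and 3, *all* its phases lie in $[\psi_*,\psi_*+0.21]$.

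**Induction.** Suppose that the phases of a fan lie in $[-0.7,0.51]$, as they do for the initial fan. Make the forward move.

- If $\psi_*\le0.3$, the new phases again lie in $[-0.7,0.51]$.
- If $\psi_*>0.3$, they lie in $[0.3,0.72]$. A backward move then brings them into $[-0.7,0.5]$.

We can therefore continue indefinitely, and every bounce ends with $|\psi|\le0.72$. By Lemma 3, after $j$ moves we have regular arcs with $\operatorname{Im}\mathbf e\ge j\varepsilon^2/2$. For $j>1/(10\varepsilon)$ this contradicts (6). The standing assumption is false, and Theorem 1 is proved. ∎

## 6. Complement: bounded orbits and the diffusion time

We now prove Theorem 2, so $\mu=0.0002089$. Flights of uncontrolled length were used only to make the take-off phase nearly constant. We avoid them by bounding the variation of the phase along a fan.

Use the variables $z=xe^{-i\theta}$, $\dot z$, $\theta$ and $w=\mathbf e/\varepsilon$. In these variables the equations extend smoothly to $\varepsilon=0$, where the estimates for flights and bounces remain valid. In that limit $w$ and $\bar H$ are constant, $\dot\theta=1$, $|\dot z|=v$, and
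$$\ddot z+2i\dot z=\nabla\Omega,\qquad\Omega=r^2/2+U.$$

Until further notice let $\varepsilon=0$. Put $N=\nabla\Omega-i\dot z=e^{-i\theta}(\ddot q-i\dot q)$. Write a solution of the linearised equation with $\delta\bar H=0$ as $\delta z=(\tau+iY/v^2)\dot z$, so that $Y=\dot z\times\delta z$. Substitution in the linearised energy relation and equation of motion gives the classical equations of tangential and normal displacement (cf. [9]):
$$\dot\tau=\frac{2(\dot z\times N)}{v^4}Y,\qquad Y''=\frac Q{v^4}Y,\qquad Q=\frac\mu{d^3}+\frac{1-\mu}{|y|^3}-\frac{2|N|^2}{v^2}.$$
Primes are derivatives in $\sigma$, where $d\sigma=v^2dt$.

**Lemma 4.** *Let $Y_0,Y_1,Y_2$ be the values of $Y\not\equiv0$ at a take-off, at the landing, and at the end of the next bounce. If $Y_0\ge0$ and $Y_0'\ge5Y_0$, then $Y_2>0$, $Y_2\ge2Y_0$, $Y_2'>5Y_2$ and $\int|\dot\tau|\,dt\le140Y_2$.*

*Proof.* **The flight.** We compare $Y$ with $\chi=r-0.9$. In flight,
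$$v^2\ge r^2+2/r-0.08\ge2.9,\qquad\chi\le v^2/4,\qquad|\chi'|\le4.2\chi,$$
$$v\dot v=(r-r^{-2})\dot r\pm v|P|,\qquad|N|^2\le\dot r^2+(1+0.3r)^2r^{-4}+4.4|P|.$$
Together with (7), these give
$$\begin{aligned}v^4\chi''-Q\chi&=\ddot r-2\dot r\dot v/v-Q\chi\\&\le-\frac{0.91}{r^2}+\frac{2\dot r^2(r^{-2}-0.9)}{v^2}+\chi\Big(\frac{2(1+0.3r)^2}{r^4v^2}-\frac{0.99}{r^3}\Big)+\Big(5|P|-\frac{\mu\chi}{d^3}\Big).\end{aligned}$$
The second term is at most $0.1r^{-2}$. The third is at most $0.21r^{-2}$, since $2(1+0.3r)^2\le1.2rv^2$. The fourth is at most $0.29r^{-2}$, since
$$|P|\le\mu d^{-2}+3.1\mu r^{-2},\qquad5d^{-2}-\chi d^{-3}\le18.6\chi^{-2},\qquad r\le8.5\chi.$$
So the sum is negative.

It follows that $Y'\chi-Y\chi'$ stays positive and $Y/\chi$ increases. Hence $Y_1>0$, $Y_1'\ge-5Y_1$, $Y_0\le1.2Y_1$, and $0\le Y\le\chi Y_1/0.12$ during the flight. Using $|N|\le2.5$, $\chi/v^3\le r^{-2}$ and (12), the flight contributes at most $137Y_1$ to $\int|\dot\tau|\,dt$.

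**The bounce.** Here $|\nabla\Omega|=|x+F-\mu g(x)|$, so $|N|\le\mu/d^2+1.1v$. By (13), $vd\le0.069$ and
$$v^2Q\ge\frac\mu{d^3}\big(W-4.4vd-2.42v^2d^3/\mu\big)>0.$$
Thus $Y$ is convex in $\sigma$ while it is positive. For $d\le\mu$ the same inequality gives $Q/v^4\ge0.02\mu^{-2}$.

At closest approach $d|\dot x|\le\mu$, so $d\le0.53\mu$ by (14). Since $d\sigma\ge v|dz|$, and $v\ge2.2$ when $d\le\mu$, the next arc of $\sigma$-length $\mu$ lies in $d\le\mu$. By (13) and (17), this arc ends within $\sigma$-length $0.08$ of the landing and at least $0.06$ before the exit. The whole bounce has $\sigma$-length at most $0.16$.

By convexity, $Y\ge Y_1/2$ until the end of this arc. From then on $Y'\ge(0.01/\mu-5)Y_1\ge40Y_1$. Consequently
$$Y_2\ge2.4Y_1\ge2Y_0,\qquad Y_2\le Y_1+0.16Y_2'<Y_2'/5.$$
Finally, $Y\le Y_2$ during the bounce. By (17), the bounce contributes at most $82Y_2$ to $\int|\dot\tau|\,dt$. ∎

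*Proof of Theorem 2.* All our take-offs have $1\le\dot d\le1.8$. On the section $d=0.04$ we have $Y=0.04\,\dot d\,\delta\alpha$. For small $\varepsilon$, the quantities $(Y,Y',\delta\theta,\delta\bar H,\delta w)$ are linear coordinates on its tangent spaces. Consider the cones
$$\mathcal C_\eta=\{\,Y\ge0,\quad Y'\ge5Y,\quad|\delta\theta|\le400Y,\quad|\delta\bar H|+|\delta w|\le\eta Y\,\}.$$

First let $\varepsilon=0$ and take a nonzero vector in $\mathcal C_0$. On the section $|\tau|\le|Y|$. By Lemma 4, the variation of the time to the next take-off is at most $150Y_2$. So the image vector satisfies
$$Y_2>1.5Y_0,\qquad Y_2'>5Y_2,\qquad|\delta\theta|\le350Y_2<400Y_2.$$

Arcs consisting of a flight with $\ell\le7\cdot10^4$ and a bounce form a compact set. So these strict inequalities persist on $\mathcal C_\eta\setminus\{0\}$ for some $\eta>0$. Since $\delta\bar H$ and $\delta w$ are preserved while $Y$ grows, $\mathcal C_\eta\setminus\{0\}$ is mapped into the interior of $\mathcal C_\eta$. By compactness again, this remains true for all sufficiently small $\varepsilon$.

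The initial fan has $Y=\delta\theta=\delta\bar H=\delta w=0$, so it is tangent to $\pm\mathcal C_\eta$. If all flights used have $\ell\le7\cdot10^4$, every later fan is therefore tangent to the interior of $\pm\mathcal C_\eta$. Along such a fan $\alpha$ is monotone, with total variation at most $0.55$. The total variation of $\theta$ is then at most $400\cdot0.072\cdot0.55<16$.

The fan contains $2000$ disjoint subintervals on which $\ell$ runs over $5\cdot10^4+10j+[0,8]$, for $0\le j<2000$. On one of them the variations of $\theta$ and $\alpha$ sum to less than $0.009$. Since
$$\psi=\theta+\arg\big((1-\mu)|u|+0.04e^{i\alpha}\big),$$
the take-off phase varies there by less than $0.01$. On the initial fan it is constant. For small $\varepsilon$, the value of $\phi$ at landing varies by more than $7$ on each of these subintervals. So the chosen one serves for the forward move, with $\psi_*$ any of its take-off phases.

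Now repeat Sections 2–5, adding $r\le2\cdot10^5$ and $t\le7100/\varepsilon$ to the definition of a regular arc. No flight need be followed for longer than $7\cdot10^4$, and the contradiction arrives within $1/(10\varepsilon)+1$ moves. So every arc used obeys the two extra bounds. ∎

## References

1. M. J. Capiński and M. Gidea, *Arnold diffusion in the full three-body problem*, arXiv:2504.09273.
2. M. J. Capiński and M. Gidea, *Arnold diffusion, quantitative estimates, and stochastic behavior in the three-body problem*, Comm. Pure Appl. Math. 76 (2023).
3. S. Bolotin and R. S. MacKay, *Periodic and chaotic trajectories of the second species for the n-centre problem*, Celestial Mech. Dynam. Astronom. 77 (2000).
4. S. Bolotin, *Symbolic dynamics of almost collision orbits and skew products of symplectic maps*, Nonlinearity 19 (2006).
5. S. Bolotin and P. Negrini, *Variational approach to second species periodic solutions of Poincaré of the 3 body problem*, arXiv:1104.2288.
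6. M. Guardia, J. Lamas and T. M-Seara, *Second-species dynamics in the restricted planar circular three body problem: chaos, final motions and periodic orbits*, arXiv:2512.20430.
7. M. Guardia and J. Paradela, *Partially hyperbolic dynamics in the 3-body problem*, arXiv:2512.02133.
8. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.
9. G. D. Birkhoff, *The restricted problem of three bodies*, Rend. Circ. Mat. Palermo 39 (1915), 265–334.
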